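\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title[Compressible Navier--Stokes equations]{Bilinear $L^p$ estimates for acoustic
waves and global existence for the compressible Navier--Stokes equations with slowly
decaying data}
\author{Claude}
\date{Autonomous unpublished manuscript}

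\begin{document}

\begin{abstract}
We consider the barotropic compressible Navier--Stokes equations in $\R^3$ near a
constant state, and prove global existence for smooth perturbations which are small in
$W^{5,3}$. This is the compressible counterpart, at low frequencies, of Kato's $L^3$
theorem. We also pass beyond the scale invariant exponent: the density and the
potential part of the velocity only have to lie in $L^r$ with $r<10/3$. The solution
decays in $L^\infty$ like $t^{-\frac12(\frac5r-1)}$, and this rate is optimal. The proof
combines pointwise kernel bounds and sharp $L^p$ estimates for the wave equation with
a bilinear estimate which captures cancellation in time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The motion of a viscous barotropic gas is governed by
\begin{equation}\label{cns}
\left\{\begin{array}{ll}
\partial_t\rho+\dv(\rho u)=0,&(t,x)\in(0,\infty)\times\R^3,\\
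\rho(\partial_tu+u\cdot\nabla u)-\cA u+\nabla P(\rho)=0,&(t,x)\in(0,\infty)\times\R^3,\\
(\rho,u)(0,x)=(1+a_0(x),u_0(x)),&x\in\R^3.
\end{array}\right.
\end{equation}
Here $\cA=\mu\Delta+(\mu+\mu')\nabla\dv$ with $\mu>0$ and $\nu:=2\mu+\mu'>0$. The
pressure $P$ is smooth and $P'(1)>0$; after rescaling, $P'(1)=1$. We write $a=\rho-1$,
$V=(a,u)$ and $V_0=(a_0,u_0)$. The linearization at $V=0$ is
\[
\partial_tV=\cL V:=(-\dv u,\,-\nabla a+\cA u),
\]
and its solution operator is denoted by $S(t)$. Let $\PP$ and $\QQ=1-\PP$ be the
projections onto solenoidal and potential fields. For the linearized system, $\PP u$
solves a heat equation, while the acoustic part $(a,\QQ u)$ solves the strongly damped
wave equation
\[
\partial_t^2w-\Delta w-\nu\Delta\partial_tw=0 .
\]
The $L^p$ theory of $S(t)$ goes back to Hoff and Zumbrun \cite{HZ}. For a dyadic block
$\Delta_N$ with $N\le1$ and for $2\le q\le p\le\infty$, one has
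\begin{equation}\label{lplq}
\|\Delta_NS(t)f\|_{L^p}\lesssim
N^{\frac3q-\frac3p}(1+Nt)^{1-\frac2q}e^{-cN^2t}\|\Delta_Nf\|_{L^q}
\end{equation}
(see \cite{GSY} and Section 2). The factor $(1+Nt)^{1-2/q}$ is the sharp loss of
Miyachi \cite{Mi} and Peral \cite{Pe} for the wave equation. It reflects the focusing of
sound waves. By \eqref{lplq}, smooth data in $L^r$ with $2\le r<5$ produce the $L^\infty$
decay $t^{-\alpha/2}$, where
\begin{equation}\label{alpha}
\alpha:=\frac5r-1 .
\end{equation}
To treat a term like $u\cdot\nabla u$ by fixed time estimates, one needs the rate
$t^{-1/2}$. For $r=3$ only $t^{-1/3}$ is available, so \eqref{lplq} alone is not enough.

Our first result supplies the missing gain. It shows that the interaction of two waves
with $L^p$ data has square root cancellation in time.

\begin{theorem}[Bilinear estimate]\label{thm_bi}
Let $p_1,p_2\in[2,4]$, $\sigma_1,\sigma_2,\sigma_3\in\{\pm1\}$ and
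$N_1,N_2,N_3\in2^{\mathbb Z}$. Set
\begin{equation}\label{md}
m=\min\{N_1,N_2,N_3\},\qquad d=\frac3{p_1}+\frac3{p_2}-\frac32 .
\end{equation}
If $f_j\in L^{p_j}$ has frequency $N_j$ and $I\subset[0,T]$ is an interval of length $h$,
then
\begin{multline*}
\Big\|\int_Ie^{i\sigma_3\tau|\nabla|}\Delta_{N_3}
\big(e^{i\sigma_1\tau|\nabla|}f_1\cdot e^{i\sigma_2\tau|\nabla|}f_2\big)\,d\tau\Big\|_{L^2}\\
\lesssim\frac{h\,m^d}{(1+hm)^{1/2}}\prod_{j=1}^2(1+TN_j)^{1-\frac2{p_j}}\|f_j\|_{L^{p_j}} .
\end{multline*}
\end{theorem}

We apply this to the question of how slowly a small perturbation in \eqref{cns} may
decay at infinity. For the incompressible equations, Kato \cite{Ka} proved global
existence for small data in the scale invariant space $L^3$, and Cannone \cite{Can}
extended this to Besov spaces. For \eqref{cns}, Matsumura and Nishida \cite{MN} treated
small data in $H^3$, and Danchin \cite{Da} treated critical $L^2$-based Besov spaces.
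Charve and Danchin \cite{CD}, Chen, Miao and Zhang \cite{CMZ}, and Haspot \cite{Ha}
allowed the high frequencies to lie in $L^p$-based spaces, but kept the low frequencies
in $\dot B^{1/2}_{2,1}$. Fang, Zhang and Zi \cite{FZZ} used dispersion to admit large
low frequency acoustic data, again in the $L^2$ scale. The obstacle to leaving this scale
is that the acoustic flow is not bounded on $L^p$ for $p\ne2$ \cite{Br}.

The closest earlier result is due to Guo, Song and Yang \cite{GSY}. They use
\eqref{lplq} and take the low frequencies of $(a_0,\rho_0u_0)$ in
$\dot B^{-3+7/q}_{q,1}$, $q\ge2$. These spaces contain the low frequency parts of all
$L^r$ functions only if $r<7/3$. Very recently, Chen and Guo \cite{CG} developed
space-time estimates for the same semigroup as a framework for well-posedness in
critical spaces. To our knowledge, it has remained open whether every small
perturbation in $W^{s,3}$, with $s$ as large as one wishes, gives a global solution.

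We answer this affirmatively, and show that the acoustic part may decay even more
slowly. For $V_0\in W^{4,4}$, put
\[
\|V_0\|_{E_r}:=\|V_0\|_{W^{4,4}}+\sup_{N\in2^{\mathbb Z}}
\Big(\|\Delta_N(a_0,\QQ u_0)\|_{L^r}+N^{-\frac14}\|\Delta_N\PP u_0\|_{L^4}\Big).
\]

\begin{theorem}[Global existence for small data]\label{thm_gwp}
Let $3\le r<10/3$. There exists $\varepsilon_0>0$, depending on $r,\mu,\mu',P$, such that
if $\varepsilon:=\|V_0\|_{E_r}\le\varepsilon_0$, then \eqref{cns} has a unique global
solution with $\rho\ge1/2$ and
\[
V\in C([0,\infty);W^{2,4}),\qquad V-S(t)V_0\in L^\infty_{\rm loc}([0,\infty);H^3).
\]
For $4\le p\le\infty$ and $t\ge0$, it satisfies
\begin{align}
\|V(t)\|_{L^p}&\lesssim\varepsilon(1+t)^{-\frac\alpha2+\frac3{2p}},\label{dec1}\\
\|\PP u(t)\|_{L^p}&\lesssim\varepsilon(1+t)^{-\frac12+\frac3{2p}},\label{dec2}\\
\|V(t)-S(t)V_0\|_{L^p}&\lesssim\varepsilon^2(1+t)^{-\frac\alpha2+\frac3{2p}}.\label{dec3}
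\end{align}
\end{theorem}

The Sobolev and Bernstein inequalities give the following special case.

\begin{corollary}[Data in Lebesgue spaces]\label{cor}
The conclusion of Theorem \ref{thm_gwp} holds with $r=3$ if $(a_0,u_0)$ is small in
$W^{5,3}$. For $3<r<10/3$, it holds if $(a_0,\QQ u_0)$ is small in $W^{5,r}$ and
$\PP u_0$ is small in $W^{5,3}$.
\end{corollary}

\begin{remark}
For $r>3$, the low frequency part of an $L^r$ function need not belong to any
$L^2$-based Besov space, nor to $\dot B^{-1}_{\infty,\infty}$. The latter contains all the
usual spaces with the scaling of $L^3$. Thus Theorem \ref{thm_gwp} goes beyond the
critical framework at low frequencies. The norm of $\PP u_0$ is that of
$\dot B^{-1/4}_{4,\infty}$, which is scale invariant and admits tails of size $|x|^{-1}$.
At high frequencies we assume more smoothness than \cite{Da,CD,CMZ,Ha,GSY}, and we have
not tried to minimize it.
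\end{remark}

The rate in \eqref{dec1} is slower than that of the heat equation, and it cannot be
improved.

\begin{theorem}[Optimality of the decay rate]\label{thm_opt}
Let $3\le r<10/3$. There exist $c,\varepsilon_1,t_1>0$ with the following property. For
any $\varepsilon\in(0,\varepsilon_1]$ and $t_0\ge t_1$, there is $a_0$ with
$\|a_0\|_{W^{5,r}}\le\varepsilon$ such that the solution with data $(a_0,0)$ satisfies
\[
\|a(t_0)\|_{L^p}\ge c\,\varepsilon\,t_0^{-\frac\alpha2+\frac3{2p}}\qquad(3\le p\le\infty).
\]
\end{theorem}

\begin{remark}
{\rm(i)} For $r=p=3$ the lower bound is $c\varepsilon t_0^{1/6}$. So, unlike in Kato's
theorem, small solutions obey no uniform $L^3$ bound.

{\rm(ii)} We do not claim that $10/3$ is optimal. It enters through the condition
$\alpha>1/2$. The proof of Theorem \ref{thm_opt} shows that for $r>5$ even $S(t)$ is not
uniformly bounded from $W^{5,r}$ to $L^\infty$. The range $10/3\le r\le5$ is left open.
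\end{remark}

Our starting point is the method of Ikeda, Inui, Okamoto and Wakasugi \cite{IIOW} for
the damped wave equation with $L^r$ data. They bound the diffusive kernel pointwise,
factor out the wave group in order to use its sharp $L^p$ estimate, and exploit the
fact that the nonlinearity is more integrable than the data. In their problem the wave
factor occurs at high frequencies and is exponentially damped. Here it occurs at low
frequencies, where this factorization was already used in \cite{GSY}, and its loss
persists for all time. The better integrability of the nonlinearity places
$V-S(t)V_0$ in $L^2$, as in Calder\'on's splitting \cite{Cal}. Theorem \ref{thm_bi} then
compensates for the loss.

Several other ingredients are borrowed. The angular decomposition is that of Seeger,
Sogge and Stein \cite{SSS}, and the relation between angles and resonances is familiar
from the work of Klainerman and Machedon \cite{KM}. We pass from free waves to solutions
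by Young's integral \cite{Yo}, as Gubinelli \cite{Gu} did for the KdV equation. The fact
that potential flows do not force the solenoidal part is standard in the incompressible
limit \cite{LM}.

Section 2 contains the linear estimates and the proof of Theorem \ref{thm_bi}.
Theorems \ref{thm_gwp} and \ref{thm_opt} are proved in Sections 3 and 4. Two
elementary lemmas are placed in the appendices.

We close the introduction with some notation. Fix a smooth radial function $\chi$ with
$\chi(\xi)=1$ for $|\xi|\le1$ and $\chi(\xi)=0$ for $|\xi|\ge2$. The letters $N,N_j,M$
denote dyadic numbers. The multipliers $\Delta_N$ and $\Delta_{\le1}$ have symbols
$\chi(\xi/N)-\chi(2\xi/N)$ and $\chi(\xi)$, and $\Delta_{>1}=1-\Delta_{\le1}$. A function
\emph{has frequency $N$} if its Fourier transform is supported in $N/2\le|\xi|\le2N$.
We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\R^3)}$.
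Finally, let
\[
\Pi(a,u)=(0,\PP u),\qquad\cH(a,u)=(-\dv u,-\nabla a).
\]
The projection $\Pi$ commutes with $\cL$ and $\cH$. The operator $\cH$ is skew-adjoint on
$L^2$, and
\begin{equation}\label{eH}
e^{t\cH}=\Pi+\sum_\pm e^{\pm it|\nabla|}\Pi_\pm ,
\end{equation}
where $\Pi_\pm$ are orthogonal projections given by Fourier multipliers and
$\Pi_++\Pi_-=1-\Pi$.

\section{Proof of the linear and bilinear estimates}

\subsection{$L^p$-$L^q$ estimates for the linearized system}
We begin with the low frequency part.

\begin{proposition}\label{prop_low}
Let $N\le1$. There are matrix valued kernels $K_N^+,K_N^-,K_N^0$ such that, for $f$ of
frequency $N$,
\[
S(t)(1-\Pi)f=\sum_\pm e^{\pm it|\nabla|}\big(K_N^\pm(t)*f\big),\qquad
S(t)\Pi f=K_N^0(t)*f .
\]
Each of them satisfies
\begin{equation}\label{kernel}
|\partial_t^jK_N(t,x)|\lesssim N^{2j}e^{-cN^2t}N^3\langle Nx\rangle^{-4}\qquad(j=0,1).
\end{equation}
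In particular, $\|S(t)f\|_2\lesssim e^{-cN^2t}\|f\|_2$.
\end{proposition}

\begin{proof}
On the range of $\Pi$ we have $S(t)=e^{\mu t\Delta}$. On the range of $1-\Pi$, in the
coordinates $(\hat a,\hat u\cdot\xi/|\xi|)$, the symbol of $\cL$ is
\begin{equation}\label{matrix}
\begin{pmatrix}0&-i|\xi|\\-i|\xi|&-\nu|\xi|^2\end{pmatrix}.
\end{equation}
For $|\xi|\le1/\nu$ its eigenvalues are
$-\frac\nu2|\xi|^2\pm i|\xi|\sqrt{1-\nu^2|\xi|^2/4}=\pm i|\xi|+\vartheta_\pm(\xi)$, where
\[
\operatorname{Re}\vartheta_\pm=-\tfrac\nu2|\xi|^2,\qquad
|\partial^\gamma\vartheta_\pm|\lesssim|\xi|^{2-|\gamma|}.
\]
The eigenprojections $\pi_\pm$ satisfy $|\partial^\gamma\pi_\pm|\lesssim|\xi|^{-|\gamma|}$.
For small $N$, let $K_N^\pm$ be the kernel of $e^{t\vartheta_\pm}\pi_\pm$ times a smooth
cut-off to $|\xi|\sim N$. The $\gamma$-th derivative of this symbol is
$O(N^{-|\gamma|}e^{-cN^2t})$, and $\partial_t$ contributes a factor $O(N^2)$. Integration
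by parts gives \eqref{kernel}. The kernel $K_N^0$ is treated in the same way.

Finitely many $N$ remain. On any compact set of $\xi\ne0$, the eigenvalues of
\eqref{matrix} have real parts at most $-c<0$. Hence the symbol of $S(t)$ and all its
derivatives decay exponentially there. We take $K_N^-=0$, and let $K_N^+$ be the kernel
of $e^{-it|\nabla|}S(t)(1-\Pi)$ times the cut-off.
\end{proof}

\begin{proposition}\label{prop_high}
For $0\le j\le4$, we have
$\|\Delta_{>1}S(t)f\|_{W^{j,4}}\lesssim e^{-ct}\|f\|_{W^{j,4}}$.
\end{proposition}

\begin{proof}
For large $|\xi|$, the eigenvalues of \eqref{matrix} are $-\nu|\xi|^2+O(1)$ and
$-1/\nu+O(|\xi|^{-2})$. They are symbols of order $2$ and $0$, and their difference is
comparable to $|\xi|^2$. Thus the eigenprojections are symbols of order $0$, and the
symbol of $S(t)$ satisfies Mikhlin's condition with constant $Ce^{-ct}$. Bounded
frequencies are handled as in the previous proof.
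\end{proof}

Next, we localize the $L^p$ estimate for the wave group in angle. For $0<\theta\le1$,
take a maximal $\theta$-separated set of points $\omega\in S^2$ and a smooth partition of
unity adapted to the caps of radius $2\theta$ around them. Let $P_\omega^\theta$ be the
corresponding multipliers, homogeneous of degree $0$.

\begin{lemma}\label{lem_sec}
If $f$ has frequency $N$ and $2\le p\le\infty$, then
\[
\big\|\,\|P^\theta_\omega e^{it|\nabla|}f\|_p\big\|_{\ell^p_\omega}
\lesssim(1+|t|N\theta^2)^{1-\frac2p}\|f\|_p\qquad(t\in\R).
\]
\end{lemma}

\begin{proof}
Insert a smooth cut-off to $|\xi|\sim N$. The case $p=2$ follows from Plancherel's
theorem. For $p=\infty$, put $\theta_0=\min\{\theta,(|t|N)^{-1/2}\}$ and split each cap
into $O((\theta/\theta_0)^2)$ caps of radius $\theta_0$. On a small cap with center
$\omega'$, the phase $t(|\xi|-\xi\cdot\omega')$ has bounded derivatives of all orders on the
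scale of the box $N\times N\theta_0\times N\theta_0$. Hence the corresponding kernel is
bounded by
\[
CN^3\theta_0^2\big(1+N|x\cdot\omega'+t|+N\theta_0|x\times\omega'|\big)^{-4},
\]
whose $L^1$ norm is $O(1)$. Since $(\theta/\theta_0)^2\le1+|t|N\theta^2$, the case
$p=\infty$ follows. Interpolation gives the rest.
\end{proof}

Taking $\theta=1$, we obtain
\begin{equation}\label{wave}
\|e^{it|\nabla|}f\|_p\lesssim(1+|t|N)^{1-\frac2p}\|f\|_p .
\end{equation}
Proposition \ref{prop_low}, \eqref{wave} and Bernstein's inequality imply \eqref{lplq}.

\subsection{The bilinear estimate}
Let $p_3=2$, so that $d/3=\sum_{j=1}^31/p_j-1$. Since $p_j\ge2$, we have $d/3\le1/p_j$
for every $j$. If $g_j$ has frequency $N_j$, we may therefore apply Bernstein's
inequality to the factor of lowest frequency and get
\begin{equation}\label{hb}
\Big|\int g_1g_2g_3\,dx\Big|\lesssim m^d\prod_{j=1}^3\|g_j\|_{p_j}.
\end{equation}
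If the Fourier transform of that factor is supported in a cone of aperture $O(\theta)$,
it is supported in a box of volume $O(m^3\theta^2)$. Then $m^d$ can be replaced by
$m^d\theta^{2d/3}$.

\begin{proof}[Proof of Theorem \ref{thm_bi}]
By duality, it is enough to estimate $\int_IJ(\tau)\,d\tau$, where
\[
J(\tau)=\int_{\R^3}\prod_{j=1}^3e^{i\sigma_j\tau|\nabla|}f_j\,dx
\]
and $f_3$ has frequency $N_3$ with $\|f_3\|_2\lesssim1$. By density, we may assume that
the $f_j$ are Schwartz functions. If $hm\le1$, the claim follows from \eqref{wave} and
\eqref{hb}. So let $hm>1$.

Write $I=[s_1,s_2]$. A Littlewood--Paley decomposition in time gives
$\mathbf1_I=\sum_L\chi_L$, where $L$ runs over $2^n/h$, $n\ge0$, the Fourier transform of
$\chi_L$ is supported in $[-2L,2L]$, and
\[
|\chi_L(\tau)|\lesssim\langle L(\tau-s_1)\rangle^{-4}+\langle L(\tau-s_2)\rangle^{-4}.
\]
Only frequencies with
\begin{equation}\label{res}
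\xi_1+\xi_2+\xi_3=0,\qquad\Big|\sum_{j=1}^3\sigma_j|\xi_j|\Big|\le2L
\end{equation}
contribute to $\int\chi_LJ\,d\tau$. Put $\theta=\min\{1,(L/m)^{1/2}\}$.

We claim that under \eqref{res} the three lines $\R\xi_j$ make angles $O(\theta)$ with
each other. We may assume $L\ll m$. Then the signs $\sigma_j$ are not all equal, and after
relabeling, $|\xi_1|+|\xi_2|-|\xi_1+\xi_2|\le2L$. Hence
\[
2|\xi_1||\xi_2|\big(1-\cos\angle(\xi_1,\xi_2)\big)
=(|\xi_1|+|\xi_2|)^2-|\xi_1+\xi_2|^2\le4L(|\xi_1|+|\xi_2|),
\]
so $\angle(\xi_1,\xi_2)\lesssim(L/m)^{1/2}$. The direction of $-\xi_3$ lies between those of
$\xi_1$ and $\xi_2$, and the claim follows.

Now decompose $f_j=\sum_{\omega_j}P^\theta_{\omega_j}f_j$. By the claim, each cap occurs in
$O(1)$ triples $(\omega_1,\omega_2,\omega_3)$ which contribute to $\int\chi_LJ\,d\tau$. For
each such triple we use the refined form of \eqref{hb}. We sum over the triples by
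H\"older's inequality, which is possible since $\sum1/p_j\ge1$, and apply Lemma
\ref{lem_sec}. Because $L\ge1/T$, the growth in $|\tau|$ outside $[0,T]$ is absorbed by
the decay of $\chi_L$. We obtain
\[
\Big|\int\chi_LJ\,d\tau\Big|\lesssim
L^{-1}m^d\theta^{\frac{2d}3}\prod_{j=1}^2(1+TN_j\theta^2)^{1-\frac2{p_j}}\|f_j\|_{p_j}.
\]
Since $Tm\ge1$ and $TL\ge1$, we have $TN_j\theta^2\ge1$. Thus
$1+TN_j\theta^2\le2\theta^2(1+TN_j)$, and the total power of $\theta$ is
$3-2/p_1-2/p_2\ge1$. It remains to note that
\[
\sum_{L\ge1/h}L^{-1}\theta\le\sum_{L\ge1/h}(Lm)^{-1/2}\lesssim(h/m)^{1/2}.\qedhere
\]
\end{proof}

\section{Global existence}
Throughout this section $3\le r<10/3$. We set
\[
k=\tfrac52-\alpha,\qquad\text{so that}\qquad
\tfrac12<\alpha\le\tfrac23,\quad\tfrac{11}6\le k<2 .
\]
For $t\ge0$ and $N\le1$, define
\[
\lambda=\lambda(t)=(1+t)^{-\frac12},\qquad\bar N=\max\{N,\lambda\},\qquad
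\beta_N=(\lambda/\bar N)^k .
\]
These quantities change only by bounded factors on the interval $[t,2t+1]$. For an
$L^2$-valued function $Z$ on $[0,T]$ and $g\in\{\alpha,1\}$, let
\[
\|Z\|_{Y_g}=\sup_{N\le1}\ \sup_{0\le t<t'\le\min\{T,2t+1\}}
\frac1{\lambda^{g-\frac32}\beta_N}
\Big(\|\Delta_NZ(t)\|_2+\frac{\|\Delta_N(Z(t')-Z(t))\|_2}{(\bar N^2(t'-t))^\alpha}\Big),
\]
where the weights are evaluated at $t$. Our solution norm is
\[
\|W\|_{X(T)}=\|e^{-t\cH}W\|_{Y_\alpha}+\|\Pi W\|_{Y_1}
+\sup_{0\le t\le T}\lambda^{-1}\|\nabla^2W(t)\|_{H^1}.
\]
The weight in $Y_g$ corresponds to the $L^\infty$ decay $\lambda^g$. So the first term has
the size of the linear acoustic wave, and the second has the size of Kato's solution.

Write $P'(1+a)/(1+a)=1+\kappa a+q(a)$ with $q(a)=O(a^2)$. Using
$u\cdot\nabla u=\frac12\nabla|u|^2+\curl u\times u$, we rewrite \eqref{cns} as
$\partial_tV=\cL V+\cN(V)$, where
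\begin{gather*}
\cN(V)=\cQ(V,V)+\cC(V,V)-\Big(0,\ q(a)\nabla a+\frac a{1+a}\cA u\Big),\\
\cQ(V,V')=-\Big(\dv(au'),\ \tfrac12\nabla(u\cdot u'+\kappa aa')\Big),\qquad
\cC(V,V')=-(0,\ \curl u\times u').
\end{gather*}
Note that
\begin{equation}\label{null}
\Pi\cQ=0,\qquad\PP(q(a)\nabla a)=0,\qquad\cC((1-\Pi)V,V')=0 .
\end{equation}

In Sections 3.1 and 3.2, $V\in C^1([0,T];H^\infty)$ is a solution with
$\|V_0\|_{E_r}\le\varepsilon$. We put
\[
V_L=(a_L,u_L)=S(t)V_0,\qquad W=(b,z)=V-V_L,\qquad R=\varepsilon+\|W\|_{X(T)},
\]
and assume $R\le R_0$ for a small constant $R_0$. All implicit constants are independent
of $T$ and $V$. We also split $V=A+v+V_L^h+W^h$, where
\[
A=\Delta_{\le1}(1-\Pi)V,\quad v=\Delta_{\le1}\Pi V,\quad
V_L^h=\Delta_{>1}V_L,\quad W^h=\Delta_{>1}W .
\]

\subsection{Estimates for the low frequency part}

\begin{lemma}\label{lem_size}
Let either $j=0$ and $4\le p\le\infty$, or $(j,p)=(1,4)$. Then
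\begin{gather}
\|\nabla^jA\|_p+\|\nabla^jV\|_p\lesssim R\lambda^{j+\alpha-\frac3p},\qquad
\|\nabla^jv\|_p\lesssim R\lambda^{j+1-\frac3p},\label{s1}\\
\|\nabla^jW\|_p\lesssim\|W\|_{X(T)}\lambda^{j+\alpha-\frac3p}.\label{s2}
\end{gather}
Moreover,
\begin{gather}
\|V_L^h\|_{W^{4,4}}\lesssim\varepsilon e^{-ct},\quad\|W^h\|_{H^3}\lesssim R\lambda,\quad
\|\nabla^lV_L\|_4\lesssim\varepsilon\lambda^{l+\alpha-\frac34}\ \ (0\le l\le4),\label{s3}\\
\|(V,A,v)\|_{W^{1,\infty}}\lesssim R\lambda^\alpha,\qquad
\|\nabla^2V\|_4\lesssim R\lambda.\label{s4}
\end{gather}
\end{lemma}

\begin{proof}
For $N\le1$ and $p\ge4$, Proposition \ref{prop_low}, \eqref{wave} and Bernstein's
inequality give
\begin{align*}
\|\Delta_N(1-\Pi)V_L\|_p&\lesssim\varepsilon N^{\frac3r-\frac3p}(1+Nt)^{1-\frac2r}e^{-cN^2t},
&\|\Delta_N\Pi V_L\|_p&\lesssim\varepsilon N^{1-\frac3p}e^{-cN^2t},\\
\|\Delta_NW\|_p&\lesssim\|W\|_{X(T)}N^{\frac32-\frac3p}\lambda^{\alpha-\frac32}\beta_N,
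&\|\Delta_N\Pi W\|_p&\lesssim RN^{\frac32-\frac3p}\lambda^{-\frac12}\beta_N .
\end{align*}
Multiply by $N^j$ and sum over $N$. Each sum is dominated by $N\sim\lambda$; for $W$ this
holds because $0<j+\frac32-\frac3p\le\frac74<k$. The bounds for $V_L^h$ and $W^h$ follow
from Proposition \ref{prop_high} and the definition of $X(T)$. Since
$j+\alpha-\frac3p<1$, the Sobolev embedding shows that the high frequencies respect
\eqref{s1} and \eqref{s2}. The bounds \eqref{s4} follow from the Sobolev and Bernstein
inequalities.
\end{proof}

We take $R_0$ so small that $\|a\|_\infty\le1/2$. We say that $I=[t,t+h]\subset[0,T]$ is
\emph{$N$-admissible} if $h\le\bar N(t)^{-2}$. For such an interval, $\lambda$, $\bar N$
and $\beta_N$ are always evaluated at the left endpoint.

\begin{lemma}\label{lem_duh}
Let $g\in\{\alpha,1\}$ and $F\in C([0,T];L^2)$. Suppose that
\begin{equation}\label{force}
\Big\|\int_Ie^{-\tau\cH}\Delta_NF(\tau)\,d\tau\Big\|_2
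\le\Gamma(\bar N^2h)^\alpha\lambda^{g-\frac32}\beta_N
\end{equation}
for all $N\le1$ and all $N$-admissible $I$. Then $Z(t)=\int_0^tS(t-\tau)F(\tau)\,d\tau$
satisfies $\|e^{-t\cH}Z\|_{Y_g}\lesssim\Gamma$. Condition \eqref{force} holds in particular
if $\|F(t)\|_2\le\Gamma\lambda^{g+\frac12}$.
\end{lemma}

\begin{proof}
The last statement follows from
$h\lambda^{g+\frac12}=(\bar N^2h)(\lambda/\bar N)^2\lambda^{g-\frac32}$, since $\alpha<1$
and $k<2$.

Fix $N\le1$. Let $t_0=0$, $t_{n+1}=t_n+\bar N(t_n)^{-2}$ and
$I_n=[t_n,t_{n+1}]\cap[0,t]$. On functions of frequency $N$, the operator $\cL-\cH$ has
$L^2$ norm $O(N^2)$. Hence $S(t-\tau)e^{\tau\cH}$ has norm $O(e^{-cN^2(t-\tau)})$, and its
$\tau$-derivative has norm $O(N^2e^{-cN^2(t-\tau)})$. Since $N^2|I_n|\le1$, integration by
parts on each $I_n$ and \eqref{force} yield
\[
\|\Delta_NZ(t)\|_2\lesssim\Gamma\sum_{t_n\le t}e^{-cN^2(t-t_n)}
\lambda(t_n)^{g-\frac32}\beta_N(t_n).
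\]
As long as $1+t_n\le N^{-2}$, we have $1+t_n=2^n$ and $\beta_N(t_n)=1$. Since $g<3/2$,
these terms add up to $O(e^{-cN^2t}\bar N^{g-\frac32})=O(\lambda^{g-\frac32}\beta_N)$. The
remaining $t_n$ are spaced by $N^{-2}$ and satisfy $(1+t)/(1+t_n)\le1+N^2(t-t_n)$, so
they give the same bound. Thus $\|\Delta_NZ(t)\|_2\lesssim\Gamma\lambda^{g-\frac32}\beta_N$.

This also controls the H\"older quotient when $t'-t\ge\bar N^{-2}$. For shorter
increments, we integrate $\partial_t(e^{-t\cH}Z)=e^{-t\cH}((\cL-\cH)Z+F)$ and use
\eqref{force} together with the bound just proved.
\end{proof}

Two of the nonlinear terms are too large for the last statement of Lemma \ref{lem_duh}.
The next lemma treats them by using their oscillation.

\begin{lemma}\label{lem_osc}
The function $F=\cQ(A,A)$ satisfies \eqref{force} with $g=\alpha$, and
$F=\Pi\,\cC(v,A)$ satisfies \eqref{force} with $g=1$. In both cases $\Gamma\lesssim R^2$.
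\end{lemma}

\begin{proof}
Fix $N\le1$ and an $N$-admissible interval $I=[t,t+h]$. Then $h\le\lambda^{-2}$ and
$I\subset[0,2\lambda^{-2}]$.

\emph{Step 1. Decomposition.} For $M\le1$, write
\[
\|G\|_{M,p}=\sup_{\tau\in I}\|G(\tau)\|_p+\bar M^{-2\alpha}[G]_{C^\alpha(I;L^p)} .
\]
By Proposition \ref{prop_low} and \eqref{eH}, $\Delta_M(1-\Pi)V$ is a sum of four terms
$e^{\pm i\tau|\nabla|}G(\tau)$, with $G$ of frequency $M$. Two of them have
$G=K_M^\pm*\Delta_M(1-\Pi)V_0$, and we measure these with $p=r$. The other two have
$G=\Delta_M\Pi_\pm e^{-\tau\cH}W$, and we measure these with $p=2$. In all cases,
\begin{equation}\label{pieceA}
(1+M\lambda^{-2})^{1-\frac2p}\|G\|_{M,p}\lesssim R\lambda^{\alpha-\frac3p}\beta_M\zeta_M,
\qquad\zeta_M=\min\Big\{1,\frac{M+\lambda^2}\lambda\Big\}^{1-\frac2p}.
\end{equation}
For $p=2$ this is the definition of $Y_\alpha$. For $p=r$ it follows from
$\|G\|_{M,r}\lesssim\varepsilon e^{-cM^2t}$ and $\alpha-\frac3r=\frac2r-1$. Similarly,
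$\Delta_M\Pi V$ is the sum of $G=\Delta_M\Pi V_L$, with $p=4$, and $G=\Delta_M\Pi W$, with
$p=2$. These satisfy
\begin{equation}\label{piecev}
\|G\|_{M,p}\lesssim R\lambda^{1-\frac3p}\beta_M .
\end{equation}

\emph{Step 2. A single interaction.} Insert two such pieces, with frequencies $N_1,N_2$
and exponents $p_1,p_2$, into $F$. In $\cC(v,A)$ the index $1$ refers to $A$. In
$\cQ(A,A)$ we choose the indices so that $N_1\le N_2$. Define $m$ and $d$ by \eqref{md}
with $N_3=N$. Since $p_1\le r$ and $p_2\le4$, we have $0<d\le3/2$.

First let the pieces $G_j=f_j$ be independent of time, and let $I'\subset I$ have length
$h'$. Since $h'\lambda^2\le1$ and $1-\alpha<1/2$,
\begin{equation}\label{interp}
h'(1+h'M)^{-\frac12}\lesssim(h')^\alpha(M+\lambda^2)^{\alpha-1}\qquad(M>0).
\end{equation}
The form $\cQ$ is a derivative of a product, and $\Pi\cQ=0$. So \eqref{eH}, Theorem
\ref{thm_bi} and \eqref{interp} bound the $L^2$ norm of its contribution to
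$\int_{I'}e^{-\tau\cH}\Delta_NF\,d\tau$ by
\[
C(h')^\alpha\,\Theta\,m^d\prod_{j=1}^2(1+N_j\lambda^{-2})^{1-\frac2{p_j}}\|f_j\|_{p_j},
\qquad\Theta=N(m+\lambda^2)^{\alpha-1}.
\]
For $\Pi\,\cC$, we have $e^{-\tau\cH}\Pi=\Pi$, so only the acoustic factor depends on
$\tau$. We integrate it explicitly. By \eqref{wave},
\[
\Big\|\int_{I'}e^{\pm i\tau|\nabla|}f_1\,d\tau\Big\|_{p_1}
\lesssim\min\{h',N_1^{-1}\}(1+N_1\lambda^{-2})^{1-\frac2{p_1}}\|f_1\|_{p_1}.
\]
By \eqref{hb} and \eqref{interp}, the contribution is then bounded by
\[
C(h')^\alpha\,\Theta\,m^d(1+N_1\lambda^{-2})^{1-\frac2{p_1}}\|f_1\|_{p_1}\|f_2\|_{p_2},
\qquad\Theta=N_2(N_1+\lambda^2)^{\alpha-1}.
\]

Since $\alpha>1/2$, Lemma \ref{lem_young} transfers these bounds to the time dependent
pieces. Let $N_*=\max\{N_1,N_2,N\}$. Using $h\le\bar N^{-2}$, \eqref{pieceA} and
\eqref{piecev}, we find that the contribution to the left side of \eqref{force} is at
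most
\[
CR^2h^\alpha\lambda^{\alpha+g-d-\frac32}B(N_1,N_2),\qquad
B(N_1,N_2)=\Theta\,m^d\zeta_{N_1}\beta_{N_1}\beta_{N_2}(\bar N_*/\bar N)^{2\alpha}.
\]
It suffices to prove
\begin{equation}\label{sum}
\sum_{N_1,N_2}B(N_1,N_2)\lesssim\bar N\lambda^{\alpha-1+d}\beta_N ,
\end{equation}
because $\bar N\lambda^{2\alpha-1}\le\bar N^{2\alpha}$. Here the sum is restricted to the
case where the two largest of $N_1,N_2,N$ are comparable, since the other interactions
vanish.

\emph{Step 3. Summation.} We distinguish three cases.

(a) Let $N_1\ll N$. Then $N_2\sim N$, and for both nonlinearities
\[
B\lesssim N\beta_N\cdot(N_1+\lambda^2)^{\alpha-1}N_1^d\zeta_{N_1}\beta_{N_1}.
\]
The last product behaves like a power of $N_1$ on each of the ranges $N_1\le\lambda^2$,
$\lambda^2\le N_1\le\lambda$ and $N_1\ge\lambda$. The three exponents are
\[
d>0,\qquad\alpha+\frac1{p_1}+\frac3{p_2}-\frac32>\frac1{20},\qquad\alpha-1+d-k<0 .
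\]
Hence its sum over $N_1$ is $O(\lambda^{\alpha-1+d})$, as required.

In the remaining cases $N_1\gtrsim N$. Then $N_2\lesssim N_1$, and
$\Theta\lesssim N_1^\alpha$ for both nonlinearities.

(b) Let $N_2\ll N_1$, so that $N_1\sim N$. Since $0<d<k$, the sum is bounded by
\[
CN^\alpha\beta_N\sum_{N_2}N_2^d\beta_{N_2}\lesssim\bar N^\alpha\lambda^d\beta_N
\le\bar N\lambda^{\alpha-1+d}\beta_N .
\]

(c) Let $N_2\sim N_1\gtrsim N$. Since $3\alpha<2k$ and $d+\alpha-1<k$, the sum is bounded
by
\[
CN^d\sum_{N_1\gtrsim N}N_1^\alpha\beta_{N_1}^2(\bar N_1/\bar N)^{2\alpha}
\lesssim\bar N^{d+\alpha}\beta_N^2\le\bar N\lambda^{\alpha-1+d}\beta_N .
\]
This proves \eqref{sum}.
\end{proof}

\begin{proposition}\label{prop_Y}
We have $\|e^{-t\cH}W\|_{Y_\alpha}+\|\Pi W\|_{Y_1}\lesssim R^2$.
\end{proposition}

\begin{proof}
By \eqref{null}, $\cN(V)=\cQ(A,A)+\cC(v,A)+F_1+F_2$, where
\[
F_1=\cQ(A,v)+\cQ(v,A)+\cQ(v,v)-(0,q(a)\nabla a),\qquad\Pi F_1=0 .
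\]
The term $F_2$ collects $\cC(v,v)$, $-(0,\frac a{1+a}\cA u)$, and the terms of
$\cQ+\cC$ which contain $V_L^h$ or $W^h$. By H\"older's inequality $L^4\cdot L^4\subset L^2$
and \eqref{s1},
\[
\|\cC(v,A)\|_2+\|F_1\|_2\lesssim R^2\lambda^{\alpha+\frac12}+R^3\lambda^{3\alpha-\frac12}
\lesssim R^2\lambda^{\alpha+\frac12}.
\]
For $F_2$ we use Lemma \ref{lem_size} as follows:
\begin{itemize}
\item $\|\cC(v,v)\|_2\lesssim\|\nabla v\|_4\|v\|_4\lesssim R^2\lambda^{3/2}$;
\item the viscous term is bounded by
$C\|a\|_\infty\|\nabla^2W\|_2+C\|a\|_4\|\nabla^2V_L\|_4
\lesssim R^2(\lambda^{\alpha+1}+\lambda^{2\alpha+\frac12})$;
\item the terms with $W^h$ are bounded by
$C\|(V,A,v)\|_{W^{1,\infty}}\|W^h\|_{H^1}\lesssim R^2\lambda^{\alpha+1}$;
\item the terms with $V_L^h$ are bounded by
$C\|(V,A,v)\|_{W^{1,4}}\|V_L^h\|_{W^{1,4}}\lesssim R^2e^{-ct/2}$.
\end{itemize}
As $\alpha>1/2$, we get $\|F_2\|_2\lesssim R^2\lambda^{3/2}$.

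Together with Lemma \ref{lem_osc}, this shows that $\cN(V)$ satisfies \eqref{force} with
$g=\alpha$, and that $\Pi\cN(V)=\Pi\,\cC(v,A)+\Pi F_2$ satisfies \eqref{force} with $g=1$.
Since $W(t)=\int_0^tS(t-\tau)\cN(V(\tau))\,d\tau$, Lemma \ref{lem_duh} completes the proof.
\end{proof}

\subsection{Estimates for the high frequency part}
Here we use the energy method of \cite{MN}.

\begin{proposition}\label{prop_E}
If $R_0$ is small enough, then $\|\nabla^2W(t)\|_{H^1}\lesssim R^2\lambda$.
\end{proposition}

\begin{proof}
Let $\cD=\|\nabla^3b\|_2+\|\nabla^3z\|_{H^1}$. Since $k<2$ and $\alpha-\frac32+k=1$,
Proposition \ref{prop_Y} gives $\|\nabla^2\Delta_{\le1}W\|_2\lesssim R^2\lambda$. Therefore
\begin{equation}\label{slave}
\|\nabla^2W\|_{H^1}\lesssim\cD+R^2\lambda .
\end{equation}
Write $\cN(V)=(\cN_1,\cN_2)$, where $\cN_1=-\dv(au)$, and put
\[
\Phi=|\nabla^2\cN_1|+|\nabla^2\cN_2|+|\nabla^3\cN_1+(u\cdot\nabla)\nabla^3b| .
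\]
The Leibniz rule and $\|V\|_{W^{1,\infty}}\lesssim1$ give
\[
\Phi\lesssim(|V|+|\nabla V|)\big(|\nabla^3V|+|\nabla^4u|+|\nabla^4a_L|\big)
+(|\nabla V|+|\nabla^2V|)|\nabla^2V|+|\nabla V|^3 .
\]
In the first product, we split the second factor into the parts coming from $W$ and
from $V_L$. By Lemma \ref{lem_size}, their $L^2$ norms are bounded by
$C\|V\|_{W^{1,\infty}}\cD\lesssim R\cD$ and
$C\|V\|_{W^{1,4}}\|\nabla^3V_L\|_{W^{1,4}}\lesssim R^2\lambda$. The second product is
$O(R^2\lambda)$ in $L^2$ by \eqref{s1} and \eqref{s4}. So is the last term, which is
bounded by $\|\nabla V\|_\infty\|\nabla V\|_4^2$. Hence
\begin{equation}\label{Phi}
\|\Phi\|_2\lesssim R\cD+R^2\lambda .
\end{equation}

We apply $\nabla^2$ and $\nabla^3$ to $\partial_tW=\cL W+\cN(V)$ and take the $L^2$ inner
products with $\nabla^2W$ and $\nabla^3W$. We integrate by parts once in
$\langle\nabla^3z,\nabla^3\cN_2\rangle$, and use
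$|\langle(u\cdot\nabla)\nabla^3b,\nabla^3b\rangle|\lesssim R\cD^2$. Since
$-\langle\cA f,f\rangle\ge\min\{\mu,\nu\}\|\nabla f\|_2^2$, this gives
\[
\frac d{dt}\|\nabla^2W\|_{H^1}^2+c\|\nabla^3z\|_{H^1}^2
\lesssim(\cD+R^2\lambda)\|\Phi\|_2+R\cD^2 .
\]
The equations for $b$ and $z$ also give
\[
\frac d{dt}\langle\nabla^2z,\nabla^2\nabla b\rangle+\frac12\|\nabla^3b\|_2^2
\le C\|\nabla^3z\|_{H^1}^2+C\cD\|\Phi\|_2 .
\]
For a small fixed $\eta>0$, set
$\cE=\|\nabla^2W\|_{H^1}^2+\eta\langle\nabla^2z,\nabla^2\nabla b\rangle
\sim\|\nabla^2W\|_{H^1}^2$. By \eqref{Phi} and the smallness of $R_0$, we have
$\cE'+c\cD^2\lesssim R^4\lambda^2$. Then \eqref{slave} yields
$\cE'+c\cE\lesssim R^4\lambda^2$. Since $\cE(0)=0$, we conclude that
$\cE\lesssim R^4\lambda^2$.
\end{proof}

\subsection{Construction of the solution}
We use the classical local theory \cite{MN,Kaw} in the following form. For
$V_0\in H^\infty$ with $\inf(1+a_0)>0$, problem \eqref{cns} has a unique solution
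$V\in C^1([0,T^*);H^\infty)$. It can be continued as long as $\|V\|_{H^3}$ stays bounded
and $\rho$ stays bounded away from zero.

\begin{proof}[Proof of Theorem \ref{thm_gwp}]
First assume $V_0\in H^\infty$. For $T<T^*$, we have $e^{-t\cH}W\in C^1([0,T];L^2)$, and the
weights in $X(T)$ are bounded above and below on $[0,T]$ uniformly in $N$. Since
$\alpha<1$ and $W(0)=0$, the function $T\mapsto\|W\|_{X(T)}$ is continuous and tends to
$0$ as $T\to0$. Propositions \ref{prop_Y} and \ref{prop_E} show that
\[
\|W\|_{X(T)}\le C\big(\varepsilon+\|W\|_{X(T)}\big)^2
\]
whenever $\varepsilon+\|W\|_{X(T)}\le R_0$. By continuity, for small $\varepsilon_0$,
\begin{equation}\label{final}
\|W\|_{X(T)}\lesssim\varepsilon^2\qquad\text{for all }T<T^* .
\end{equation}
Lemma \ref{lem_size} gives $\rho\ge1/2$. It also shows that
$\|\cN(V)\|_2\lesssim\|V\|_{W^{2,4}}^2$ is bounded on bounded time intervals. As $S(t)$ is
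a contraction on $L^2$, the same is true of $\|W\|_{H^3}$ and $\|\partial_tW\|_2$, with
bounds independent of $\|V_0\|_{H^3}$. In particular $T^*=\infty$. The estimates
\eqref{dec1}--\eqref{dec3} follow from \eqref{final} and Lemma \ref{lem_size}.

For general $V_0$, take the approximations $V_0^n$ of Lemma \ref{lem_app}, and let
$V^n=V_L^n+W^n$ be the corresponding solutions. The operators $S(t)$ are bounded on
$W^{j,4}$, $0\le j\le4$, locally uniformly in $t$. This follows from Proposition
\ref{prop_high} and the fact that $\Delta_{\le1}S(t)$ has a smooth compactly supported
symbol. By interpolation, $V_L^n\to V_L$ in $C([0,T];W^{3,4})$ for every $T$. The sequence
$W^n$ is bounded in $L^\infty(0,T;H^3)$, and $\partial_tW^n$ is bounded in
$L^\infty(0,T;L^2)$. So a subsequence converges in $C([0,T];H^2_{\rm loc})$, and weakly in
$H^3$ for each $t$. The limit $V=V_L+W$ solves \eqref{cns} and inherits
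\eqref{dec1}--\eqref{dec3}. Moreover, $W\in C([0,T];H^s)$ for all $s<3$, so
$V\in C([0,\infty);W^{2,4})$.

Finally, let $(\rho,u)$ and $(\rho',u')$ be two solutions in the stated class. Their
difference $(\tilde\rho,\tilde u)$ belongs to $L^\infty_{\rm loc}([0,\infty);H^3)$ and
solves
\begin{gather*}
\partial_t\tilde\rho+\dv(\tilde\rho u)=-\dv(\rho'\tilde u),\\
\rho(\partial_t\tilde u+u\cdot\nabla\tilde u)-\cA\tilde u+\nabla(P(\rho)-P(\rho'))
=-\tilde\rho(\partial_tu'+u'\cdot\nabla u')-\rho\,\tilde u\cdot\nabla u' .
\end{gather*}
On bounded time intervals, both solutions are bounded in $W^{1,\infty}$, and
$\partial_tu'+u'\cdot\nabla u'$ is bounded in $L^4$. We test with $(\tilde\rho,\tilde u)$
and use $H^1\subset L^4$. After absorbing $\|\nabla\tilde u\|_2$ into the viscous term, we
get
\[
\frac d{dt}\int(\tilde\rho^2+\rho|\tilde u|^2)\,dx
\le C(T)\int(\tilde\rho^2+\rho|\tilde u|^2)\,dx\qquad(0\le t\le T).
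\]
Gronwall's inequality gives uniqueness.
\end{proof}

\section{Optimality of the decay rate}

\begin{proof}[Proof of Theorem \ref{thm_opt}]
Let $t_0$ be large, and choose a dyadic $N\sim t_0^{-1/2}$. Let $K$ be the real kernel of
the map which sends $f$ to the first component of $S(t_0)(\Delta_Nf,0)$. By
\eqref{matrix}, its symbol is that of $\Delta_N$ multiplied by
\[
e^{-\nu t_0|\xi|^2/2}\Big(\cos\big(t_0|\xi|\sqrt{1-\nu^2|\xi|^2/4}\,\big)+O(|\xi|)\Big).
\]
Since $t_0N$ is large, Plancherel's theorem gives $\|K\|_2^2\gtrsim N^3$. The kernel of
$e^{\pm it_0|\nabla|}\Delta_N$ is $O(N^3(t_0N)^{-1})$ by the usual dispersive estimate. So
Proposition \ref{prop_low} gives $\|K\|_\infty\lesssim N^4$. With $r'=r/(r-1)$, the
inequality $\|K\|_2^2\le\|K\|_{r'}^{r'}\|K\|_\infty^{2-r'}$ implies
\[
\|K\|_{r'}\gtrsim N^{4-\frac5{r'}}=N^{\frac5r-1}.
\]
This step is valid for every $r\in[2,\infty)$.

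By duality, there is a real $f$ with $\|f\|_r=1$ and $|K*f(0)|\gtrsim N^\alpha$. Put
$a_0=c_0\varepsilon\Delta_Nf$, where $c_0$ is a constant so small that
$\|a_0\|_{W^{5,r}}+\|(a_0,0)\|_{E_r}\le\varepsilon$. The linear solution satisfies
$\|a_L(t_0)\|_\infty\gtrsim\varepsilon N^\alpha$ and has frequency $N$. Let
$\tilde\Delta_N=\Delta_{N/2}+\Delta_N+\Delta_{2N}$. By Bernstein's inequality and
\eqref{dec3},
\[
N^{\frac3p}\|a(t_0)\|_p\gtrsim\|\tilde\Delta_Na(t_0)\|_\infty
\ge c\varepsilon N^\alpha-C\varepsilon^2N^\alpha .
\]
The theorem follows by taking $\varepsilon_1$ small.
\end{proof}

\appendix
\section{}
We prove the form of Young's inequality \cite{Yo} used in Lemma \ref{lem_osc}.

\begin{lemma}\label{lem_young}
Let $1/2<\alpha\le1$, and let $I$ be a compact interval of length $h$. Let $B(\tau)$,
$\tau\in I$, be a continuous family of bounded bilinear maps between Banach spaces.
Assume that $\|\int_{I'}B(\tau)\,d\tau\|\le\Gamma|I'|^\alpha$ for every interval
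$I'\subset I$. Then
\begin{multline*}
\Big\|\int_IB(\tau)(G_1(\tau),G_2(\tau))\,d\tau\Big\|\\
\lesssim\Gamma h^\alpha\Big(\|G_1\|_{C^0}\|G_2\|_{C^0}
+h^\alpha[G_1]_{C^\alpha}\|G_2\|_{C^0}+h^\alpha\|G_1\|_{C^0}[G_2]_{C^\alpha}\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Divide $I$ into $2^n$ equal intervals $I'$ with left endpoints $t_{I'}$, and set
\[
\Sigma_n=\sum_{I'}\int_{I'}B(\tau)(G_1(t_{I'}),G_2(t_{I'}))\,d\tau .
\]
Then $\Sigma_n$ converges to the integral, and
$\|\Sigma_0\|\le\Gamma h^\alpha\|G_1\|_{C^0}\|G_2\|_{C^0}$. In passing from $n$ to $n+1$, the
frozen values change only on the right half of each $I'$. Hence
\[
\|\Sigma_{n+1}-\Sigma_n\|\le2^n\Gamma(2^{-n-1}h)^{2\alpha}
\big([G_1]_{C^\alpha}\|G_2\|_{C^0}+\|G_1\|_{C^0}[G_2]_{C^\alpha}\big),
\]
which is summable because $2\alpha>1$.
\end{proof}

\section{}
Here we approximate the data by square integrable functions.

\begin{lemma}\label{lem_app}
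If $\|V_0\|_{E_r}<\infty$, there are $V_0^n\in H^\infty$ such that
$\|V_0^n\|_{E_r}\lesssim\|V_0\|_{E_r}$ and $V_0^n\to V_0$ in $L^4$.
\end{lemma}

\begin{proof}
Take a real Schwartz function $\psi$ with $\psi(0)=1$ and with $\hat\psi$ supported in
$|\xi|\le1/4$. For dyadic $n\ge1$, define
\[
T_nf=\psi(x/n)\sum_{1/n\le M\le n}\Delta_Mf,\qquad
V_0^n=(1-\Pi)T_n(1-\Pi)V_0+\Pi T_n\Pi V_0 .
\]
The operators $T_n$ map $L^4$ into $H^\infty$, are uniformly bounded on $W^{4,4}$, and
converge strongly to the identity on $L^4$. For $M\ge1/n$, the Fourier transform of
$\psi(x/n)\Delta_Mf$ is supported in $M/4\le|\xi|\le9M/4$. Therefore
$\|\Delta_NT_nf\|_p\lesssim\sum_{M\sim N}\|\Delta_Mf\|_p$. Since $\Pi$ is bounded on $L^r$
and $L^4$, the lemma follows.
\end{proof}

\end{document}
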